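\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainresult}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\setenumerate{label={\normalfont (\roman*)},itemsep=0pt}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Three independent spanning trees]{No finite connectivity forces three independent spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spanning trees with a common root are \emph{independent} if they join every other vertex to the root by internally disjoint paths, and \emph{edge-independent} if these paths are edge-disjoint. For $k\le 4$, every finite $k$-connected graph is known to have $k$ independent spanning trees. Monteiro recently extended the case $k=2$ to infinite graphs and asked whether the case $k=3$ extends too.

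Our main result is that it does not, however large the connectivity: for every $k\in\N$ there is a planar $k$-connected graph of bounded degree that has no three edge-independent spanning trees, for any choice of root.

We complement this by showing that rayless graphs inherit the existence of independent, and of edge-independent, spanning trees from their finite subgraphs.
\end{abstract}

\maketitle

\section{Introduction}

By Menger's theorem, every vertex of a $k$-connected graph can be joined to a given vertex $r$ by $k$ internally disjoint paths. Independent spanning trees provide such paths for all vertices at once, and in such a way that every vertex only has to know its next step on each of the $k$ routes. They were introduced by Itai and Rodeh~\cite{ItaiRodeh} in their study of reliable communication in networks.

Two conjectures have shaped the subject. The \emph{vertex conjecture}, due to Zehavi and Itai~\cite{ZehaviItai}, asserts that every finite $k$-connected graph has $k$ independent spanning trees at every root. It was proved for $k=2$ by Itai and Rodeh~\cite{ItaiRodeh}, for $k=3$ by Cheriyan and Maheshwari~\cite{CheriyanMaheshwari} and by Zehavi and Itai~\cite{ZehaviItai}, and for $k=4$ by Curran, Lee and Yu~\cite{CurranLeeYu}. Huck~\cite{Huck} proved it for planar graphs and all~$k$. The \emph{edge conjecture} of Itai and Rodeh~\cite{ItaiRodeh} asserts that every finite $k$-edge-connected graph has $k$ edge-independent spanning trees at every root. This too is known for $k\le4$, see~\cite{ItaiRodeh,SchlipfSchmidt,HoyerThomas}. Moreover, it holds for all $k$ up to a factor of two: by the tree packing theorem~\cite{Diestel}, every finite $2k$-edge-connected graph even has $k$ edge-disjoint spanning trees.

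The problem was taken up for infinite graphs by Monteiro~\cite{Monteiro}. He proved that every $2$-connected graph, of any cardinality, has two independent spanning trees at every root. He also found three such trees in every $3$-connected graph that is locally finite and chordal, or has a vertex adjacent to all others, or has a finite vertex cover. And he asked whether every infinite $3$-connected graph has three independent spanning trees at every root~\cite[Question~4.7]{Monteiro}.

In this paper we answer this question in the negative, and we show that no stronger assumption on the finite connectivity helps.

Let us fix the definitions. Two paths with the same endvertices are \emph{independent} if they are distinct and have no inner vertex in common. Spanning trees $T_1,\dots,T_k$ of a graph $G$ are \emph{independent at} a vertex $r$ if for every vertex $v\ne r$ the $v$--$r$ paths in $T_1,\dots,T_k$ are pairwise independent. They are \emph{edge-independent at} $r$ if these paths are pairwise edge-disjoint. Independent paths are edge-disjoint, so independent trees are edge-independent.

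\begin{customthm}{\ref{thm: main}}
For every integer $k\ge3$ there is a planar $k$-connected graph $G$, of maximum degree at most $4k+4$ and girth greater than $3k$, that has no three edge-independent spanning trees at any vertex.

In fact, for every spanning tree $T$ of $G$ and every vertex $r$ there is a vertex $x\neq r$ such that $G-E(xTr)$ contains no two edge-disjoint $x$--$r$ paths.
\end{customthm}

Together with Monteiro's theorem this determines how many independent spanning trees are guaranteed by $k$-connectedness in infinite graphs: exactly two, for every finite $k\ge2$. Thus neither the vertex nor the edge conjecture extends to locally finite graphs, not even with $k$ trees replaced by some slowly growing number of trees, and Huck's theorem does not extend either. The second part of Theorem~\ref{thm: main} shows that it is impossible even to choose the first of the three trees.

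The closest earlier result is that of Aharoni and Thomassen~\cite{AharoniThomassen}, who showed that no finite connectivity forces two edge-disjoint spanning trees in an infinite graph. Planar graphs of large connectivity and girth that are separated by each of their cycles were constructed by Georgakopoulos~\cite{Georgakopoulos}. Results of this kind do not by themselves rule out independent trees, since these may share many edges. For example, a $3$-connected cubic graph on $n>4$ vertices has three independent spanning trees, but too few edges for two edge-disjoint ones.

We do take our general strategy from Aharoni and Thomassen. We repeatedly subdivide edges and attach new highly connected pieces to the subdividing vertices, and we then examine a given finite subgraph at the last stage that it meets. What we add is a device, called a \emph{trap}, which exploits the fact that a final segment of a root path in a tree is again a root path. A path that runs along a trap uses all the edges leaving it. From the first vertex that the path has in the trap, therefore, only one other route can escape.

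The graphs in Theorem~\ref{thm: main} contain many rays, and our second result shows that rays cannot be avoided.

\begin{customthm}{\ref{thm: rayless}}
Let $k\ge 1$ be an integer and let $G$ be a rayless graph.
\begin{enumerate}
\item If $G$ is $k$-connected and all its finite $k$-connected subgraphs have $k$ independent spanning trees at every vertex, then so has $G$.
\item If $G$ is $k$-edge-connected and all its finite $k$-edge-connected subgraphs have $k$ edge-independent spanning trees at every vertex, then so has $G$.
\end{enumerate}
\end{customthm}

In particular, both conjectures hold for all rayless graphs when $k\le4$. A graph with a finite vertex cover is rayless, so this extends Monteiro's result on such graphs. The proof is an induction on Schmidt's rank~\cite{Schmidt}, a method used for instance in~\cite{Unfriendly}. As in~\cite{Monteiro}, we solve the problem first on a subgraph that contains enough representatives of the components left by a finite set of vertices.

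The paper has four further sections. Section~\ref{section: preliminaries} collects notation and the facts we need about the rank. In Section~\ref{section: construction} we construct the graph $G$ and show that it is $k$-connected. Theorem~\ref{thm: main} is proved in Section~\ref{section: traps}, and Theorem~\ref{thm: rayless} in Section~\ref{section: rayless}.

\section{Preliminaries}\label{section: preliminaries}

\noindent We follow the terminology of~\cite{Diestel}. Graphs are simple and may be infinite, while paths and cycles are always finite. A \emph{ray} is a one-way infinite path, and a graph containing no ray is \emph{rayless}. For vertices $x,y$ of a tree $T$ we write $xTy$ for the $x$--$y$ path in $T$.

A graph is \emph{$k$-connected} if it has more than $k$ vertices and remains connected whenever fewer than $k$ vertices are deleted. It is \emph{$k$-edge-connected} if it has at least two vertices and remains connected whenever fewer than $k$ edges are deleted. It is \emph{infinitely connected} if it is $k$-connected for every $k\in\N$. A graph is \emph{planar} if it can be drawn in the plane with its edges represented by polygonal arcs that meet only in common endvertices. We allow the drawing of an infinite graph to have accumulation points.

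Finite graphs have \emph{rank} $0$. For an ordinal $\alpha>0$, a graph $G$ has \emph{rank} $\alpha$ if it has no smaller rank and there is a finite set $S\subseteq V(G)$ such that all components of $G-S$ have rank less than $\alpha$. We then say that $S$ \emph{reduces} $G$. We shall use the following facts, see~\cite{Schmidt} or~\cite[Section~8.5]{Diestel}.

\begin{lemma}[Schmidt]\label{lemma: Schmidt}
A graph has a rank if and only if it is rayless. Every subgraph of a graph of rank $\alpha$ has rank at most $\alpha$.
\end{lemma}

Hence every finite set of vertices that includes a reducing set is again reducing. The next observation is standard.

\begin{lemma}\label{lemma: smaller rank}
Let $G$ be a graph of rank $\alpha>0$ and let $S$ reduce $G$. Then the subgraph $H$ induced by $S$ and finitely many components of $G-S$ has rank less than~$\alpha$.
\end{lemma}

\begin{proof}
If $H$ is finite, it has rank $0$. Otherwise let $\beta$ be the largest rank of a component of $H-S$, so that $0<\beta<\alpha$. Delete from $H$ the set $S$, all the finite components of $H-S$, and a reducing set from each infinite one. We have deleted finitely many vertices, and all remaining components have rank less than $\beta$. So $H$ has rank at most $\beta$.
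\end{proof}

\section{The construction}\label{section: construction}

\noindent Fix an integer $k\ge3$ for this and the next section. Our graph will be assembled from subdivisions of certain finite plane graphs, which we describe first.

Let $m\ge k$. Start with the cylindrical grid on $\{1,\dots,k\}\times\Z_{km}$, in which $(i,j)$ is adjacent to $(i,j\pm1)$ and to those of $(i\pm1,j)$ that exist. Its vertices will be called \emph{nodes}, and the cycle formed by the nodes with first coordinate $i$ is its $i$th \emph{ring}. Add vertices $t_1,\dots,t_m$, the \emph{terminals}, and join $t_p$ to the $k$ nodes $(k,j)$ with $(p-1)k<j\le pk$. We call the resulting graph a \emph{web}. Its nodes have degree at most $4$ and its terminals have degree $k$.

We always draw a web in a closed disc, with concentric rings of which the first is innermost. The terminals lie on the boundary of the disc in their cyclic order, and everything else lies in its interior. The inner faces of this drawing are the \emph{cells} of the web. They are the face inside the first ring, the quadrangles between consecutive rings, and the $k-1$ triangles at each terminal. Every cell is bounded by a cycle.

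\begin{lemma}\label{lemma: webs}
Every web $W$ has the following properties.
\begin{enumerate}
\item Every edge of $W$, and hence every node, lies on the boundary of a cell.
\item Any two cells are linked by a sequence of cells in which consecutive ones have a common edge on their boundaries.
\item If $W'$ is a subdivision of $W$ and $X$ is a set of fewer than $k$ vertices, then all the terminals outside $X$ lie in the same component of $W'-X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) is clear from the list of cells. For (ii), note that every cell other than the one inside the first ring shares an edge of a ring with the next cell further inside.

For (iii), one of the $k$ disjoint subdivided rings avoids $X$; call it $R$. Let $t\notin X$ be a terminal. For each of its $k$ neighbours $(k,j)$ in $W$ consider the path $t\,(k,j)\,(k-1,j)\dots(1,j)$. The subdivisions of these $k$ paths meet only in $t$, so one of them avoids $X$. It joins $t$ to $R$.
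\end{proof}

We now define finite plane graphs $G_0,G_1,\ldots$ together with sets $\cW_0,\cW_1,\ldots$ of webs so that the following holds for every $n\in\N$:
\begin{equation}\label{eq: invariant}
\parbox{0.8\textwidth}{\emph{The webs in $\cW_n$ are edge-disjoint subgraphs of $G_n$, and each of their cells is a face of $G_n$.}}\tag{$*$}
\end{equation}
Let $G_0$ be a web with $k$ terminals and put $\cW_0:=\{G_0\}$. Given $G_n$ and $\cW_n$, we obtain $G_{n+1}$ from $G_n$ in three steps, each carried out for all $W\in\cW_n$. See Figure~\ref{fig: leg}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1cm,y=0.85cm,v/.style={circle,fill,inner sep=1.3pt}]
\filldraw[fill=gray!12,rounded corners] (0.6,1) rectangle (3.4,1.8);
\node at (2,1.4) {$W_{c'}$};
\filldraw[fill=gray!40,rounded corners] (3.7,1) rectangle (8.3,1.8);
\node at (6,1.4) {trap of $L_e$};
\filldraw[fill=gray!12,rounded corners] (0.6,-1.8) rectangle (9.4,-1);
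\node at (5,-1.4) {$W_{c(e)}$};
\draw[very thick] (0,0)--(10,0);
\foreach \x in {1,2,3,4,6,8}{\foreach \d in {-0.15,0,0.15}{\draw (\x,0)--(\x+\d,1);}}
\foreach \x in {1,2,3,5,7,9}{\foreach \d in {-0.15,0,0.15}{\draw (\x,0)--(\x+\d,-1);}}
\foreach \x in {0,...,10}{\node[v] at (\x,0) {};}
\foreach \x/\i in {1/1,2/2,3/3}{\node[above right] at (\x,0) {\small $w_{\i}$};}
\foreach \x/\i in {4/1,6/2,8/3}{\node[below] at (\x,0) {\small $y_{\i}$};}
\foreach \x/\i in {5/1,7/2,9/3}{\node[above] at (\x,0) {\small $z_{\i}$};}
\end{tikzpicture}
\caption{The leg $L_e$ (bold) for $k=3$, where $e$ lies between the cells $c(e)$ and $c'$. Only the edges at inner vertices of $L_e$ are shown.}
\label{fig: leg}
\end{figure}

\emph{Step 1.} Subdivide every edge $e$ of $W$ by $3k$ new vertices, named
\[
w_1,\dots,w_k,\;y_1,z_1,\;y_2,z_2,\;\dots,\;y_k,z_k
\]
in the order in which they appear on $e$. The resulting path $L_e$ is a \emph{leg} of $W$. Using Lemma~\ref{lemma: webs}\,(i), choose a cell $c(e)$ of $W$ that has $e$ on its boundary.

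\emph{Step 2.} For every leg $L_e$ of $W$ add a web with terminals $y_1,\dots,y_k$ and with new vertices as its nodes. This web is the \emph{trap} of $L_e$. Draw it in a thin disc on the side of $L_e$ opposite to $c(e)$, so that these discs are pairwise disjoint and each meets the rest of the graph precisely in its terminals.

\emph{Step 3.} For every cell $c$ of $W$ add a web $W_c$, with new vertices as its nodes, whose terminals are
\begin{itemize}
\item the nodes of $W$ on the boundary of $c$,
\item the vertices $w_1,\dots,w_k$ of every leg on the boundary of $c$, and
\item the vertices $z_1,\dots,z_k$ of every leg $L_e$ with $c(e)=c$.
\end{itemize}
These are at least $k$ vertices, and we claim that $W_c$ can be drawn inside $c$. Indeed, by~\eqref{eq: invariant} the only things drawn in $c$ so far are the traps of the legs $L_e$ on its boundary with $c(e)\ne c$. Take the subdivided boundary cycle of $c$ and, for every such leg, replace its subpath from $y_1$ to $y_k$ by the $y_1$--$y_k$ path that bounds its trap on the side facing away from the leg. The cycle obtained bounds a face inside $c$. It contains all the vertices listed above, because none of them lies on a replaced subpath. We draw $W_c$ in this face, numbering its terminals in their cyclic order.

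The webs added for $W$ in Steps~2 and~3 are the \emph{children} of $W$. The \emph{descendants} of $W$ are its children, their children, and so on. Let $\cW_{n+1}$ be the set of all children of webs in $\cW_n$. Then \eqref{eq: invariant} holds for $n+1$, and the recursion can continue.

\medskip
Let $G$ be the union of all the legs of all the webs in $\bigcup_{n\in\N}\cW_n$. From now on, `web' refers to one of these webs. Every vertex of any $G_n$ is a vertex of $G$, every edge of $G$ lies on exactly one leg, and the legs of a web form a subdivision of it in $G$. No part of the drawing is ever changed, so $G$ is planar.

The nodes of a web $W$ and the inner vertices of its legs are said to \emph{belong} to $W$. Apart from the terminals of $G_0$, every vertex of $G$ belongs to exactly one web. A web in $\cW_n$, its legs, their edges, and the vertices belonging to it have \emph{level} $n$. The terminals of $G_0$ have level $0$. The next lemma can be read off from the three steps.

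\begin{lemma}\label{lemma: incidences}
Let $W$ be any web.
\begin{enumerate}
\item The terminals of the children of $W$ are precisely the vertices that belong to $W$. In particular, every vertex of $G$ is a terminal of some web.
\item A vertex that belongs to $W$ lies only on legs of $W$ and on legs of children of~$W$.
\item The vertices $y_1,\dots,y_k$ of a leg $L$ lie only on $L$ and on legs of the trap of $L$.\qed
\end{enumerate}
\end{lemma}

A node lies on the boundary of at most four cells, so it has degree at most $4+4k$ in $G$. An inner vertex of a leg is a terminal of at most two webs, so it has degree at most $2+2k$. The terminals of $G_0$ have degree $k$. Hence $G$ has maximum degree at most $4k+4$.

\begin{lemma}\label{lemma: connected}
The graph $G$ is $k$-connected.
\end{lemma}

\begin{proof}
Let $X$ be a set of fewer than $k$ vertices of $G$. Every web $W$ has at least $k$ terminals, so it has a terminal outside $X$. By Lemma~\ref{lemma: webs}\,(iii), all its terminals outside $X$ lie in one component of $G-X$, which we denote by $[W]$. We show that $[W']=[W]$ for every child $W'$ of $W$.

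First, let $c$ and $c'$ be cells of $W$ with a common edge $e$ on their boundaries. The vertices $w_1,\dots,w_k$ of $L_e$ are terminals of both $W_c$ and $W_{c'}$. One of them is not in $X$, so $[W_c]=[W_{c'}]$. By Lemma~\ref{lemma: webs}\,(ii) there is a single component $C$ of $G-X$ such that $[W_c]=C$ for all cells $c$ of $W$.

Second, let $Z$ be the trap of a leg $L_e$ of $W$. One of the $k$ disjoint edges $y_iz_i$ of $L_e$ avoids $X$. It joins a terminal of $Z$ to a terminal of $W_{c(e)}$. Hence $[Z]=C$.

Finally, let $t\notin X$ be a terminal of $W$. It lies on $k$ legs of $W$, any two of which meet only in $t$. So one of these legs, say $L_e$, avoids $X$. As $L_e$ contains a terminal of $W_{c(e)}$, we obtain $t\in C$, and hence $[W]=C$.

By induction on the level it follows that $[W]=[G_0]$ for every web $W$. Every vertex of $G-X$ is a terminal of some web by Lemma~\ref{lemma: incidences}\,(i), so it lies in $[G_0]$. Thus $G-X$ is connected.
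\end{proof}

\section{Traps}\label{section: traps}

\noindent This section is devoted to the proof of our main result:

\begin{mainresult}\label{thm: main}
For every integer $k\ge3$ there is a planar $k$-connected graph $G$, of maximum degree at most $4k+4$ and girth greater than $3k$, that has no three edge-independent spanning trees at any vertex.

In fact, for every spanning tree $T$ of $G$ and every vertex $r$ there is a vertex $x\neq r$ such that $G-E(xTr)$ contains no two edge-disjoint $x$--$r$ paths.
\end{mainresult}

\noindent We need two lemmas about the graph $G$ from Section~\ref{section: construction}. A path can leave a leg half way by turning into a web of the next level. The first lemma says that, being finite, it cannot do so on every level.

\begin{lemma}\label{lemma: deepest leg}
Let $P$ be a non-trivial path or a cycle in $G$, and let $L$ be a leg of maximum level among those that have an edge in $P$. If no endvertex of $P$ is an inner vertex of $L$, then $L\subseteq P$.
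\end{lemma}

\begin{proof}
Let $n$ be the level of $L$, and let $u$ be an inner vertex of $L$ that lies on $P$. By Lemma~\ref{lemma: incidences}\,(ii), all the edges of $G$ at $u$ other than its two edges on $L$ have level $n+1$. So they are not in $P$. Since $u$ is not an endvertex of $P$, both edges of $L$ at $u$ lie in $P$. Starting from an edge of $L$ in $P$ and applying this along $L$ in both directions, we obtain $L\subseteq P$.
\end{proof}

For a leg $L$, let $U_L$ be the set of all the vertices that lie on a leg of its trap or on a leg of a descendant of its trap. Our second lemma says that every edge leaving $U_L$ lies on $L$.

\begin{lemma}\label{lemma: trap}
Let $L$ be a leg of level $n$.
\begin{enumerate}
\item The vertices of level at most $n$ in $U_L$ are precisely the vertices $y_1,\dots,y_k$ of~$L$.
\item The edges of $G$ between $U_L$ and $V(G)\setminus U_L$ are precisely the $2k$ edges of $L$ incident with $y_1,\dots,y_k$.
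\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal Z$ consist of the trap of $L$ and all its descendants. Every vertex on a leg of a web belongs to this web or is one of its terminals. By Lemma~\ref{lemma: incidences}\,(i), therefore, $U_L$ consists of $y_1,\dots,y_k$ and the vertices that belong to a web in $\mathcal Z$. The latter have level greater than $n$, which proves (i).

By Lemma~\ref{lemma: incidences}\,(ii), a vertex that belongs to a web in $\mathcal Z$ lies only on legs of webs in $\mathcal Z$. Hence all its neighbours are in $U_L$. By Lemma~\ref{lemma: incidences}\,(iii), every edge at a vertex $y_i$ lies on $L$ or has both its endvertices in $U_L$. The two neighbours of $y_i$ on $L$ have level $n$ and are not among $y_1,\dots,y_k$, so they lie outside $U_L$ by (i). This proves~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
We saw in Section~\ref{section: construction} that $G$ is planar and $k$-connected and has maximum degree at most $4k+4$. By Lemma~\ref{lemma: deepest leg} every cycle of $G$ contains a leg. As legs have $3k+1$ edges, the girth of $G$ is greater than $3k$.

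Now let $T$ be a spanning tree of $G$ and let $r$ be any vertex. Pick a node $v$ whose level is greater than that of $r$, and put $P:=vTr$. Let $L$ be a leg of maximum level $n$ among those that have an edge in $P$. By Lemma~\ref{lemma: incidences}\,(ii), the level of the first edge of $P$ is at least that of $v$. Hence $r$ has level less than $n$. In particular $r$ is not an inner vertex of $L$, and neither is the node $v$. So $L\subseteq P$ by Lemma~\ref{lemma: deepest leg}.

Let $x$ be the first of the vertices $y_1,\dots,y_k$ of $L$ that we meet when we follow $P$ from $v$ to $r$, and let $f$ be the edge by which we arrive at $x$. Then $xTr$ is the final segment of $P$ that starts at $x$. Of the $2k$ edges of $L$ incident with $y_1,\dots,y_k$, it contains all but $f$.

By Lemma~\ref{lemma: trap}\,(i) we have $x\in U_L$ and $r\notin U_L$. By Lemma~\ref{lemma: trap}\,(ii), the only edge of $G-E(xTr)$ between $U_L$ and its complement is $f$. Therefore every $x$--$r$ path in $G-E(xTr)$ contains $f$, and no two of these paths are edge-disjoint.

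Finally, suppose that $T_1,T_2,T_3$ are spanning trees of $G$ that are edge-independent at $r$, and choose $x$ as above for $T=T_1$. Then $xT_2r$ and $xT_3r$ are edge-disjoint paths in $G-E(xT_1r)$, a contradiction.
\end{proof}

For countable graphs, Theorem~\ref{thm: main} cannot be pushed from finite to infinite connectivity:

\begin{proposition}
Every countable infinitely connected graph has infinitely many independent spanning trees at every vertex.
\end{proposition}

\begin{proof}
Let $H$ be such a graph and let $r\in V(H)$. We grow trees $T_0,T_1,\ldots$, each of which consists at first only of $r$. Go through the pairs $(v,i)\in V(H)\times\N$ in an order of type $\omega$. At every step, the set $Z$ of vertices used so far by any of the trees is finite. If $v$ is not yet in $T_i$, add to $T_i$ a $v$--$r$ path that has at least one inner vertex but no inner vertex in $Z$. Such a path exists because $v$ has a neighbour outside $Z$, and $H$ remains connected after deleting $(Z\cup\{v\})\setminus\{r\}$.

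The new path meets $T_i$ only in $r$, and it is independent of the paths from $v$ to $r$ in the other trees that already contain $v$. Its inner vertices lie in no other tree as yet. Hence at every step the root paths of each vertex other than $r$ are pairwise independent, and in the limit all the trees are spanning.
\end{proof}

Lehner~\cite{Lehner} proved that sufficiently high edge-connectivity does force three edge-disjoint spanning trees in locally finite graphs with only countably many ends. For large $k$, therefore, every graph as in Theorem~\ref{thm: main} has uncountably many ends. We do not know whether sufficiently high connectivity forces three independent spanning trees in locally finite graphs with countably many ends.

\section{Rayless graphs}\label{section: rayless}

\noindent In this section $G$ is no longer the graph constructed above, and $k$ is any positive integer. We prove our second result:

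\begin{mainresult}\label{thm: rayless}
Let $k\ge 1$ be an integer and let $G$ be a rayless graph.
\begin{enumerate}
\item If $G$ is $k$-connected and all its finite $k$-connected subgraphs have $k$ independent spanning trees at every vertex, then so has $G$.
\item If $G$ is $k$-edge-connected and all its finite $k$-edge-connected subgraphs have $k$ edge-independent spanning trees at every vertex, then so has $G$.
\end{enumerate}
\end{mainresult}

\noindent We treat both parts together. The text is written for (i), and the changes needed for (ii) are given in square brackets. The idea is that a component of $G-S$, for a finite set $S$, needs only a finite amount of information about the trees outside it.

Let $S$ be a finite set of vertices of a graph $G$ and let $r\in S$. A \emph{pattern} is a set of quadruples $(s,i,t,j)$ with $s,t\in S$ and distinct $i,j\in\{1,\dots,k\}$. Note that there are only finitely many patterns. Given trees $T_1,\dots,T_k\subseteq G$ that each contain $S$, \emph{their pattern} consists of those quadruples $(s,i,t,j)$ for which $sT_ir$ and $tT_jr$ have no common vertex other than $r$ [no common edge].

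Let $C$ be a component of $G-S$. A \emph{routing} of $C$ is a map $p$ that assigns to every vertex of $C$ one of its neighbours in $G$, so that for every $v\in C$ the sequence $v,p(v),p(p(v)),\ldots$ reaches $S$ after finitely many steps. Up to its first vertex in $S$ this sequence is a path, the \emph{route} of $v$. We say that $C$ \emph{fits} a pattern $\Pi$ if it has routings $p_1,\dots,p_k$ with the following property. For every $v\in C$ and all $i\ne j$, the routes $P_i$ and $P_j$ of $v$ under $p_i$ and $p_j$ satisfy:
\begin{enumerate}[label={\normalfont (F\arabic*)}]
\item $P_i$ and $P_j$ are distinct and have no common vertex in $C-v$ [no common edge];
\item the last vertices $s$ of $P_i$ and $t$ of $P_j$ are such that $(s,i,t,j)\in\Pi$.
\end{enumerate}

\begin{lemma}\label{lemma: patterns}
Let $H$ be the subgraph of $G$ induced by $S$ and some of the components of $G-S$. Let $T_1,\dots,T_k$ be spanning trees of $H$ that are independent {\normalfont[}edge-independent{\normalfont]} at $r$, and let $\Pi$ be their pattern.
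\begin{enumerate}
\item Every component of $H-S$ fits $\Pi$.
\item If every component of $G-S$ fits $\Pi$, then $G$ has $k$ independent {\normalfont[}edge-independent{\normalfont]} spanning trees at $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $C$ be a component of $H-S$. For $v\in C$ let $p_i(v)$ be the neighbour of $v$ on $vT_ir$. Then $p_i$ is a routing of $C$. The path $vT_ir$ consists of the route of $v$, ending in some $s_i\in S$, followed by $s_iT_ir$. For $i\ne j$, the paths $vT_ir$ and $vT_jr$ have no common edge, so the two routes are distinct. Moreover these paths have no common vertex other than $v$ and $r$ [no common edge]. As $v$ lies on neither $s_iT_ir$ nor $s_jT_jr$, both (F1) and (F2) follow.

(ii) For every component $C$ of $G-S$ outside $H$ choose routings $p_1,\dots,p_k$ that witness that $C$ fits $\Pi$. Add to $T_i$ all the edges $vp_i(v)$ with $v$ in such a component. We obtain a spanning tree $T_i'$ of $G$ in which the root paths of the vertices of $H$ are the same as in $T_i$.

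Consider a vertex $v$ of a component $C$ outside $H$. Its root path in $T_i'$ consists of its route under $p_i$, which lies in $C$ except for its last vertex $s_i$, followed by the path $s_iT_ir$, which lies in $H$. For $i\ne j$, the root paths of $v$ in $T_i'$ and $T_j'$ are distinct because their routes are. By (F1) they share no vertex of $C-v$ [no edge outside $H$], and by (F2) they share no vertex of $H-r$ [no edge of $H$]. Hence $T_1',\dots,T_k'$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: rayless}]
By Lemma~\ref{lemma: Schmidt} the graph $G$ has a rank $\alpha$, and we apply induction on $\alpha$. For $\alpha=0$ there is nothing to show. So let $\alpha>0$ and let a root $r$ be given. Choose a set $S$ that reduces $G$, contains $r$, and has more than $k$ elements.

There are only finitely many subsets of $S$ and finitely many patterns. Hence we can find a finite set $\cC$ of components of $G-S$ with the following two properties:
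\begin{enumerate}[label={\normalfont (\alph*)}]
\item for every $Y\subseteq S$, the set $\cC$ contains either all or at least $k$ of the components of $G-S$ whose neighbourhood is $Y$;
\item if some component of $G-S$ does not fit a given pattern, then some component in $\cC$ does not fit this pattern.
\end{enumerate}
Let $H$ be the subgraph of $G$ induced by $S$ and the components in $\cC$.

We claim that $H$ is $k$-connected [$k$-edge-connected]. It has more than $k$ vertices. Let $X$ be a set of fewer than $k$ vertices [edges] of $H$. Any two vertices of $H-X$ are joined by a path $P$ in $G-X$. Whenever $P$ leaves $H$, it runs from a vertex $s\in S$ through a component $C\notin\cC$ to a vertex $t\in S$. By (a), there are $k$ components in $\cC$ with the same neighbourhood as $C$. One of them contains no vertex of $X$ [is incident with no edge of $X$], and we can walk from $s$ to $t$ through this component instead. Doing so for every such segment of $P$ yields a walk in $H-X$ with the same ends as $P$. This proves the claim.

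By Lemma~\ref{lemma: smaller rank} the rank of $H$ is less than $\alpha$, and every finite subgraph of $H$ is a finite subgraph of $G$. So by the induction hypothesis $H$ has $k$ independent [edge-independent] spanning trees at $r$. Let $\Pi$ be their pattern. By Lemma~\ref{lemma: patterns}\,(i) every component in $\cC$ fits $\Pi$. By (b), therefore, every component of $G-S$ fits $\Pi$. Now Lemma~\ref{lemma: patterns}\,(ii) provides the desired trees in $G$.
\end{proof}

\end{document}
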